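# A short proof that two-periodic domino shuffling is in the anisotropic KPZ class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chhita and Toninelli computed the speed of growth of domino shuffling with two-periodic weights. They showed that its Hessian has negative determinant at every rough slope, that it is singular at the smooth slope, and that height fluctuations grow at most logarithmically in time. We give a short proof of these results. One application of Cauchy's formula on an ellipse gives both the slope and the speed. A degenerate Hessian would force a certain real quartic to be nonnegative, and its values at $\pm1$ rule this out.

## 1. Statement and background

### The model

Label the faces of the square lattice by $\mathbb Z^2$ and put $\chi_f=(-1)^{f_1+f_2}$. A face is *even* if $\chi_f=1$, and its top-right vertex is then white. Fix $0<a\le1$. The sides of the faces in $(2\mathbb Z)^2$ have weight $a$, and all other edges have weight $1$.

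For a perfect matching $\eta$, let $N_f,S_f,E_f,W_f$ be the indicators of the north, south, east and west sides of $f$. The height function is defined, up to a constant, by

$$
\begin{aligned}
h(f+\mathbf e_1)-h(f)&=\chi_f(\tfrac14-E_f),& h(f+\mathbf e_2)-h(f)&=\chi_f(N_f-\tfrac14),\\
h(f-\mathbf e_1)-h(f)&=\chi_f(\tfrac14-W_f),& h(f-\mathbf e_2)-h(f)&=\chi_f(S_f-\tfrac14).
\end{aligned}\tag{1}
$$

For $\rho\in\mathcal P=\{|\rho_1|+|\rho_2|<1\}$, let $\pi_\rho$ be the ergodic Gibbs measure with slope $\mathbb E[h(f+2\mathbf e_i)-h(f)]=\rho_i$. Write $p_N,p_S,p_E,p_W$ for the probabilities of the four sides of the face $0$. By (1),

$$\rho_1=p_W-p_E,\qquad \rho_2=p_N-p_S.\tag{2}$$

A *shuffle* [EKLP, P] with edge weights $\nu$ acts on all faces of one parity, called active. Each edge $e$ lies on one active face $f$. Let $\bar e$ be the opposite side of $f$, and let $Z_f=\nu_N\nu_S+\nu_E\nu_W$. Independently on each active face:

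- a pair of dimers is deleted;
- a single dimer $e$ is replaced by $\bar e$;
- an empty face receives the pair $\{e,\bar e\}$ with probability $\nu_e\nu_{\bar e}/Z_f$.

The weights then become $\nu'_e=\nu_{\bar e}/Z_f$. In all three cases the old and new indicators satisfy

$$N_f+N'_f=S_f+S'_f=1-E_f-E'_f=1-W_f-W'_f .$$

Every vertex lies on two active faces, so the result $\eta'$ is a perfect matching. By (1), the height differences among the four neighbours of an active face change sign. Hence $\eta'$ has a unique height function $h'$ with $h'=-h$ on the inactive faces.

Fix $d=(1,1)$ or $d=(1,-1)$. One step of the growth process shuffles the even faces, then the odd faces, and translates by $-d$. Thus it sends $h$ to $h''(\cdot+d)$. Let $h_n$ be the height after $n$ steps.

### The theorem

Put

$$\kappa=\frac{2a}{1+a^2}\in(0,1],\qquad \alpha=\frac\pi2(\rho_1+\rho_2),\qquad \beta=\frac\pi2(\rho_1-\rho_2),$$

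so that $\mathcal P$ becomes the square $|\alpha|,|\beta|<\pi/2$. The set of rough slopes is $\mathcal L=\mathcal P\setminus\{0\}$ if $a<1$, and $\mathcal L=\mathcal P$ if $a=1$. Let $\sigma(n)=\sqrt{\log(n+1)}$ if $\rho\in\mathcal L$, and $\sigma(n)=1$ otherwise.

**Theorem.** *Let $\rho\in\mathcal P$ and start the process from $\pi_\rho$.*

**(a)** *The measure $\pi_\rho$ is stationary. For every face $f$ and every $n\ge1$,*

$$\mathbb E[h_n(f)-h_0(f)]=n\,v(\rho),\qquad \operatorname{Var}[h_n(f)-h_0(f)]\le C_{a,\rho}\,\sigma(n)^2 .$$

*Here $v=p_N-p_E$ if $d=(1,1)$, and $v=p_S-p_E$ if $d=(1,-1)$.*

**(b)** *We have $v=\frac12\,d\cdot\rho-\frac1\pi\phi(\alpha,\beta)$. The function $\phi$ is odd in each variable. For $\alpha,\beta>0$ it is the unique solution in $(0,\min(\alpha,\beta))$ of*

$$(\sin^2\alpha-\sin^2\phi)(\sin^2\beta-\sin^2\phi)=\kappa^2\sin^2\alpha\,\cos^2\alpha\,\sin^2\beta\,\cos^2\beta.\tag{3}$$

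**(c)** *On $\mathcal L$ the speed is real analytic, and its Hessian $H_\rho$ satisfies $\det H_\rho<0$.*

**(d)** *Let $a<1$ and write $(\alpha,\beta)=\varepsilon(\cos\omega,\sin\omega)$. Then*

$$\phi=\varepsilon\phi_1(\omega)+\varepsilon^3\phi_3(\omega)+O(\varepsilon^5),$$

*with $\phi_1,\phi_3$ given by (13) and (14). The speed is not differentiable at $0$. As $\rho\to0$ along any ray with $\alpha\beta\neq0$, one eigenvalue of $H_\rho$ diverges, the other tends to $0$, and $\det H_\rho$ has a finite, strictly negative limit.*

**(e)** *For $\operatorname{Re}\zeta>0$ let $G(\zeta)=\zeta-\sqrt{\zeta^2+\kappa}$, taking the root with positive real part. The equations*

$$\arg G(\zeta)=\tfrac\pi2+\beta,\qquad \arg G(1/\zeta)=\tfrac{3\pi}2-\alpha$$

*define a diffeomorphism $\zeta\mapsto(\alpha,\beta)$ from the open first quadrant onto $(0,\pi/2)^2$, and $\phi=\frac\pi2-\arg\zeta$.*

These are Theorems 3.4, 3.8 and 3.10–3.13 of Chhita and Toninelli [CT1]. In their notation $\rho_+=2\alpha$, $\rho_-=2\beta$ and $c=\kappa/2$. Solving (3) gives

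$$2\cos2\phi=\cos2\alpha+\cos2\beta+\sqrt{(\cos2\alpha-\cos2\beta)^2+\kappa^2\sin^22\alpha\,\sin^22\beta},$$

which is their formula, with $\Sigma=-\cos2\phi$. Their fluctuation statement is tightness of $(h_n(f)-h_0(f)-nv)/\sigma(n)$, which follows from (a) by Chebyshev's inequality.

We treat both shifts because [CT1] defines the process with $d=(1,1)$ but states the speed that belongs to $d=(1,-1)$. The two speeds differ by the linear function $\rho_2$. For example, if every even face has its north side occupied, the height gains $1$ per step for $d=(1,1)$ and $0$ for $d=(1,-1)$. The difference affects neither the Hessian nor the singularity.

### Previous proofs and what is new

The proof in [CT1] starts from the contour integral formulas of [CJ] for the whole inverse Kasteleyn matrix. It locates four intersection points of two contours, deforms the contours, and evaluates the speed and the two slopes separately. For the Hessian it uses Hadamard's global inversion theorem, several maximum-principle arguments with boundary analysis along branch cuts, and the small-slope expansion.

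Three later papers bear on the theorem.

- Borodin and Toninelli [BT] showed that preservation of the Euler–Lagrange equation implies the weak inequality $\det H_\rho\le0$. For dimer models it also makes $v$ harmonic in a natural complex coordinate.
- Zhang [Z] treated translation-invariant weights, which have no smooth phase.
- Chhita and Toninelli [CT2] proved the strict inequality, the discontinuity of $\nabla v$ at smooth slopes, and the fluctuation bounds for all periodic weights. Their proof rests on the variational principle and regularity theory for Aztec diamond limit shapes. It does not give (3) or the expansion in (d).

What is new here is the proof, chiefly Sections 3 and 4. Section 3 obtains the speed from a single winding number, and the complex coordinate comes with an explicit inverse. Section 4 proves the strict inequality without limit shapes, boundary analysis or the small-slope expansion. We also give the details of that expansion, which [CT1] omits. We do not address the general weights of [CT2].

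Several ideas are borrowed. Evaluating dimer densities as angles by residues goes back to [CKP, KO], and the diagonal change of variables is from [CJ]. The role of harmonicity appears in [CT1, BT]. The quartic argument is an elementary relative of the counting of real critical points in [DK, BB]. Section 2 condenses the standard shuffling argument [P] and the spatial averaging of [T, CT1].

### Equilibrium facts used

We use the following standard facts about $\pi_\rho$, from [S] and [KOS, Theorem 2.1 and §§3–4]. All three are also inputs to [CT1].

**(K1)** On the torus of side $2L$, let $\pi^L_\Delta$ be the weighted dimer measure conditioned on height change $\Delta$. Then $\pi^L_{\lfloor L\rho\rfloor}\to\pi_\rho$ locally.

**(K2)** Let $K(z,w)$ be the Kasteleyn matrix of a fundamental domain. There is a torus $|z|=r_1$, $|w|=r_2$, depending on $\rho$, with the following property. An edge of the domain with white end $j$, black end $k$ and Kasteleyn weight $\mu$ has probability $\mu\langle (K^{-1})_{kj}\rangle$. Here $\langle\cdot\rangle$ is the average over that torus, and it converges absolutely.

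**(K3)** We have $\operatorname{Var}(h(f)-h(g))\le C\sigma(|f-g|)^2$. The covariance of two edge indicators at distance $r$ is $O(r^{-2})$ if $\rho\in\mathcal L$, and is exponentially small in $r$ otherwise.

## 2. Stationarity and fluctuations: proof of (a)

On the torus, let $\Pi$ be the transition matrix of a shuffle, and let $\nu(\eta)=\prod_{e\in\eta}\nu_e$. Then

$$\nu(\eta)\,\Pi(\eta,\eta')=\Big(\prod_{f\text{ active}}Z_f\Big)\,\nu'(\eta')\,\Pi(\eta',\eta).$$

Indeed, both sides factor over the active faces. On either side, a deletion contributes $\nu_e\nu_{\bar e}$, a slide contributes $\nu_e$, and a creation contributes $\nu_e\nu_{\bar e}/Z_f$. Summing over $\eta$ shows that a shuffle maps the $\nu$-measure with height change $\Delta$ to the $\nu'$-measure with height change $-\Delta$.

The even shuffle turns the weights $(a,1)$ into $(\frac1{2a},\frac12)$, which is proportional to $(1,a)$. The odd shuffle only rescales them, because opposite sides of an odd face have equal weights and $Z_f$ is constant. Translation by $-d$ preserves colours and restores the original weights, up to a constant factor. So $\pi^L_\Delta$ is stationary.

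Likewise, if $\eta'$ is the matching after the even shuffle, its translate by $-d$ has law $\pi^L_{-\Delta}$. This is the law of $\eta$ rotated by a half-turn about the face $0$. The rules are local, so by (K1) both conclusions hold for $\pi_\rho$.

For $f\in(2\mathbb Z)^2$ we have $h_1(f)=-h'(f+d)$ and $h_0(f+\mathbf e_1)=-h'(f+\mathbf e_1)$. Hence (1) gives

$$h_1(f)-h_0(f)=\begin{cases}S'_{f+d}-E_f,& d=(1,1),\\ N'_{f+d}-E_f,& d=(1,-1).\end{cases}\tag{4}$$

A half-turn exchanges north and south, so the mean of (4) is the stated $v$. By stationarity, the mean increment is the same at all faces and all times. Together with (2), this gives

$$v=\tfrac12\,d\cdot\rho-\phi/\pi,\qquad\text{where}\quad\phi:=\tfrac\pi2(p_E+p_W-p_N-p_S).\tag{5}$$

Now let $f$ be any face. Let $\bar h_j$ be the average of $h_j$ over an $n\times n$ block of $(2\mathbb Z)^2$ within distance $O(n)$ of $f$. Then

$$h_n(f)-h_0(f)=[h_n(f)-\bar h_n]-[h_0(f)-\bar h_0]+\sum_{j=0}^{n-1}(\bar h_{j+1}-\bar h_j).$$

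By stationarity and (K3), each square bracket has standard deviation $O(\sigma(n))$. By (4), each summand is a difference of two averages of $n^2$ edge indicators. Summing the covariances in (K3) shows that each average has variance $O(\sigma(n)^2/n^2)$. The triangle inequality for standard deviations now gives the bound $O(\sigma(n))+n\cdot O(\sigma(n)/n)$. ∎

## 3. The speed: proof of (b) and (e)

Take the four vertices of the face $0$ as fundamental domain, and give vertical edges the phase $i$. List the top vertex first in each colour. Then

$$K=\begin{pmatrix}a+z&i(a+w)\\ i(a+w^{-1})&a+z^{-1}\end{pmatrix},\qquad P=\det K=2(1+a^2)+a(z+z^{-1}+w+w^{-1}),$$

and (K2) reads

$$(p_N,p_S,p_E,p_W)=\Big\langle \frac aP\,\big(a+z^{-1},\ a+z,\ a+w^{-1},\ a+w\big)\Big\rangle .$$

Substitute $w=-e^{x+y}$ and $z=-e^{x-y}$, with $x=s+i\xi$ and $y=t+i\theta$. The real numbers $s,t$ are fixed by $r_1,r_2$, and $\xi,\theta$ are independent uniform angles. Since $P=-4a(\cosh x\cosh y-\kappa^{-1})$, equations (2) and (5) become

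$$(\alpha,\beta,\phi)=\frac\pi2\left\langle\frac{(\cosh x\sinh y,\ \ \sinh x\cosh y,\ \ \sinh x\sinh y)}{\cosh x\cosh y-\kappa^{-1}}\right\rangle.\tag{6}$$

Changing the sign of $s$ changes the signs of $\beta$ and $\phi$. Changing the sign of $t$ changes those of $\alpha$ and $\phi$. In particular, $st=0$ gives $\phi=\alpha\beta=0$, in agreement with (b). It therefore suffices to treat $s,t>0$.

**The Cauchy integral.** As $\xi$ runs over a period, $\cosh x$ goes once counterclockwise round the ellipse $\mathcal E$ with horizontal semi-axis $\cosh s$ and vertical semi-axis $\sinh s$. Put $u(\theta)=1/(\kappa\cosh y)$. For $u(\theta)\notin\mathcal E$,

$$\frac1{2\pi}\int_0^{2\pi}\frac{\sinh x\cosh y}{\cosh x\cosh y-\kappa^{-1}}\,d\xi=\frac1{2\pi i}\oint_{\mathcal E}\frac{d(\cosh x)}{\cosh x-u(\theta)}=\mathbf 1\{u(\theta)\text{ is inside }\mathcal E\}.$$

This indicator is even and $\pi$-periodic in $\theta$.

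Let $\theta$ increase from $0$ to $\pi/2$. Then $|u|$ increases, because $|\cosh y|^2=\cosh^2t-\sin^2\theta$. Meanwhile $\arg u$ decreases from $0$ to $-\pi/2$, so the radius of $\mathcal E$ in the direction of $u$ decreases. Hence there is $\theta_0\in[0,\pi/2]$ such that $u$ is inside $\mathcal E$ before $\theta_0$ and outside after it.

The third integrand in (6) is $\tanh y$ times the second. Therefore

$$\beta=\frac12\int_{-\theta_0}^{\theta_0}d\theta=\theta_0,\qquad \phi=\frac12\int_{-\theta_0}^{\theta_0}\tanh(t+i\theta)\,d\theta=\arg\cosh(t+i\beta).$$

Exchanging $x$ and $y$ gives $\alpha\ge0$ and $\phi=\arg\cosh(s+i\alpha)$. So either $\alpha=\beta=\phi=0$, which agrees with (b), or all three lie in $(0,\pi/2)$.

In the second case $u(\beta)$ is the point of $\mathcal E$ with argument $-\phi$, and that point is $\cosh(s-i\alpha)$. Thus, for some $r>0$,

$$\cosh(t+i\beta)=re^{i\phi},\qquad \kappa\cosh(s-i\alpha)=r^{-1}e^{-i\phi}.\tag{7}$$

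**Elimination.** The first equation says that $\cosh t=r\cos\phi/\cos\beta$ and $\sinh t=r\sin\phi/\sin\beta$. Use $\cosh^2t-\sinh^2t=1$, and treat the second equation in the same way:

$$\frac{\sin^2\beta-\sin^2\phi}{\sin^2\beta\cos^2\beta}=\frac1{r^2},\qquad \frac{\sin^2\alpha-\sin^2\phi}{\sin^2\alpha\cos^2\alpha}=\kappa^2r^2.\tag{8}$$

Hence $\phi<\min(\alpha,\beta)$, and multiplying the two equations gives (3). The left side of (3) is strictly decreasing in $\phi$ on this range, so the solution is unique. This proves (b). ∎

**Analyticity.** As a quadratic in $\sin^2\phi$, equation (3) has roots with sum $\sin^2\alpha+\sin^2\beta$ and product $\gamma^2\sin^2\alpha\sin^2\beta$, where $\gamma=\sqrt{1-\kappa^2\cos^2\alpha\cos^2\beta}$. Taking the smaller root gives, for all signs of $\alpha$ and $\beta$,

$$\sin\phi=\tfrac12(M_+-M_-),\qquad M_\pm=\sqrt{\sin^2\alpha+\sin^2\beta\pm2\gamma\sin\alpha\sin\beta}.\tag{9}$$

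Away from the origin we have $0<\gamma<1$, so $M_\pm>0$ and $\phi$ is real analytic. If $a=1$, the solution of (3) is

$$\sin\phi=\sin\alpha\sin\beta,\tag{10}$$

which is analytic at the origin too.

**The complex coordinate.** The function $\cosh$ maps the half-strip $\{\operatorname{Re}y>0,\ 0<\operatorname{Im}y<\pi/2\}$ conformally onto the first quadrant. So on the strip $0<\operatorname{Im}\lambda<\pi/2$ the equations

$$\cosh y=e^{\lambda},\qquad \kappa\cosh x=e^{-\lambda}\tag{11}$$

define holomorphic functions $x=s-i\alpha$ and $y=t+i\beta$, with $s,t>0$ and $\alpha,\beta\in(0,\pi/2)$. From now on $x$ and $y$ denote these functions.

Equations (11) are (7) with $\lambda=\log r+i\phi$. We proved (7) for every $(\alpha,\beta)\in(0,\pi/2)^2$, so the map $\lambda\mapsto(\alpha,\beta)$ is onto this square. The elimination applies to every $\lambda$ in the strip. It shows that $\operatorname{Im}\lambda=\phi(\alpha,\beta)$, and (8) then expresses $\operatorname{Re}\lambda$ smoothly in terms of $(\alpha,\beta)$. Thus $\lambda\mapsto(\alpha,\beta)$ is a diffeomorphism.

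For (e), put $\zeta=i\sqrt\kappa\,e^{\bar\lambda}$. This ranges over the first quadrant and has argument $\frac\pi2-\phi$. We have $\zeta=i\sqrt\kappa\cosh\bar y$ and $1/\zeta=-i\sqrt\kappa\cosh\bar x$. The corresponding square roots with positive real part are $i\sqrt\kappa\sinh\bar y$ and $-i\sqrt\kappa\sinh\bar x$. Hence

$$G(\zeta)=i\sqrt\kappa\,e^{-\bar y},\qquad G(1/\zeta)=-i\sqrt\kappa\,e^{-\bar x},$$

and these have the stated arguments. ∎

## 4. The Hessian: proof of (c)

The map $\rho\mapsto(\alpha,\beta)$ is $\pi/\sqrt2$ times an orthogonal map. So $H_\rho$ is orthogonally conjugate to $-\frac\pi2D^2\phi$, and we must show that $\det D^2\phi<0$. By symmetry we may assume $\alpha\ge\beta\ge0$.

**On the axis $\beta=0$.** Here $\phi=0$, so $\det D^2\phi=-\phi_{\alpha\beta}^2$. For $\alpha>0$, formula (9) gives $\phi_\beta(\alpha,0)=\sqrt{1-\kappa^2\cos^2\alpha}$, whose derivative is positive. The origin is in $\mathcal L$ only when $a=1$, and then $\phi_{\alpha\beta}(0,0)=1$ by (10).

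**Off the axes.** Fix a point with coordinate $\lambda_0$, and let $(A,B)\in\mathbb R^2$ be the gradient of $\phi$ there. Consider the holomorphic function

$$g(\lambda)=\lambda+Ax-By,\qquad \operatorname{Im}g=\phi-A\alpha-B\beta .$$

Its imaginary part is critical at $\lambda_0$, so $g'(\lambda_0)=0$. At a critical point, the sign of the Hessian determinant does not depend on the coordinates. In the coordinate $\lambda$, the Hessian determinant of $\operatorname{Im}g$ is $-|g''|^2$. It therefore suffices to show that $g''(\lambda_0)\ne0$.

Put $X=\coth x$ and $Y=\coth y$. By (11), $x'=-X$, $y'=Y$ and $\kappa\cosh x\cosh y=1$. Hence

$$g'=1-AX-BY,\qquad (X^2-1)(Y^2-1)=\kappa^2X^2Y^2.\tag{12}$$

Suppose that $g''(\lambda_0)=0$. Then $AX=1-BY+O((\lambda-\lambda_0)^2)$. Multiply the second equation of (12) by $A^2$ and substitute. This gives $R(Y(\lambda))=O((\lambda-\lambda_0)^2)$, where $R$ is the real polynomial

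$$R(T)=\big((1-BT)^2-A^2\big)(T^2-1)-\kappa^2(1-BT)^2\,T^2 .$$

Since $Y'=-Y/\sinh^2y\neq0$, the polynomial $R$ vanishes to order at least two at $Y_0=Y(\lambda_0)$. The number $Y_0$ is not real, because $(Y+1)/(Y-1)=e^{2y}$ has argument $2\beta\in(0,\pi)$. As $R$ is real and has degree at most four, comparing coefficients of $T^4$ gives

$$R(T)=(1-\kappa^2)B^2\,(T-Y_0)^2(T-\bar Y_0)^2 .$$

So $R\ge0$ on the real line. But $R(1)+R(-1)=-2\kappa^2(1+B^2)<0$, a contradiction. ∎

## 5. The smooth slope: proof of (d)

Let $a<1$. Put $\kappa'=\sqrt{1-\kappa^2}\in(0,1)$ and $m_\pm=\sqrt{1\pm\kappa'\sin2\omega}$.

In (9), $M_\pm^2/\varepsilon^2$ is analytic in $(\varepsilon,\omega)$ near $\varepsilon=0$. It is even in $\varepsilon$ and equals $m_\pm^2>0$ at $\varepsilon=0$. So $\phi$ extends from $\varepsilon>0$ to an analytic function of $(\varepsilon,\omega)$ that is odd in $\varepsilon$. The expansion in (d) therefore holds and may be differentiated term by term, and

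$$\phi_1=\frac{m_+-m_-}2=\frac{\kappa'\sin2\omega}{m_++m_-}.\tag{13}$$

Since $\phi$ vanishes on both axes, differentiability at the origin would force $\phi_1\equiv0$. Hence $v$ is not differentiable there.

To find $\phi_3$, write (3) as

$$16\sin(\alpha-\phi)\sin(\alpha+\phi)\sin(\beta-\phi)\sin(\beta+\phi)=\kappa^2\sin^22\alpha\,\sin^22\beta .$$

Applying $\sin\tau=\tau\exp(-\tau^2/6+O(\tau^4))$ to each factor gives

$$(\alpha^2-\phi^2)(\beta^2-\phi^2)=\kappa^2\alpha^2\beta^2\big(1-\varepsilon^2+\tfrac23\phi^2+O(\varepsilon^4)\big).$$

The terms of order $\varepsilon^6$ give

$$2\phi_1\phi_3(1-2\phi_1^2)=\tfrac14\kappa^2\sin^2(2\omega)\,\big(1-\tfrac23\phi_1^2\big).$$

Since $1-2\phi_1^2=m_+m_-$, we obtain, using continuity on the axes,

$$\phi_3=\frac{\kappa^2(m_++m_-)(2+m_+m_-)}{24\,\kappa'\,m_+m_-}\,\sin2\omega.\tag{14}$$

In the orthonormal polar frame,

$$D^2\phi=\begin{pmatrix}\phi_{\varepsilon\varepsilon}&(\phi_\omega/\varepsilon)_\varepsilon\\ (\phi_\omega/\varepsilon)_\varepsilon&\phi_\varepsilon/\varepsilon+\phi_{\omega\omega}/\varepsilon^2\end{pmatrix}=\begin{pmatrix}6\phi_3\varepsilon+O(\varepsilon^3)&O(\varepsilon)\\ O(\varepsilon)&b/\varepsilon+O(\varepsilon)\end{pmatrix},$$

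where $b=\phi_1+\phi_1''$. Differentiating $m_\pm^2=1\pm\kappa'\sin2\omega$ twice gives $m_\pm+m_\pm''=\kappa^2m_\pm^{-3}$. Thus

$$b=\tfrac12\kappa^2\,(m_+^{-3}-m_-^{-3}).$$

If $\sin2\omega\ne0$, then $\phi_3$ has the sign of $\sin2\omega$ and $b$ has the opposite sign. The eigenvalues of $H_\rho$ are then asymptotic to $-\pi b/(2\varepsilon)$ and $-3\pi\phi_3\,\varepsilon$, and

$$\det H_\rho\longrightarrow\tfrac32\pi^2\,b\,\phi_3<0 .$$

This completes the proof of the theorem. ∎

## Appendix: irreducibility on the torus

Theorem 3.3 of [CT1] also records that the torus chain is irreducible on the matchings with a given height change $\Delta$, where $\Delta/L\in\mathcal P$. This is not used above. We include the known argument for completeness.

A *flip* rotates two parallel dimers on a face. We first check that flips connect any two such matchings. Normalise their heights so that $\min(h-\tilde h)=0$, and suppose $h\ne\tilde h$. Each height increment has two possible values, one positive and one negative. So $h-\tilde h$ cannot decrease along a step on which $h$ increases.

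Follow such steps from a maximum of $h-\tilde h$. They cannot close a cycle on the torus, since the height change along it would be positive and maximal among all matchings, which would put $\Delta/L$ on $\partial\mathcal P$. So the path ends at a local maximum of $h$, where a flip lowers $h$ by one. Repeating this leads to $\tilde h$.

The stationary measure has full support, so all states are recurrent. Two matchings that differ by a flip at an even face have a common successor, by the deletion rule. Two that differ by a flip at an odd face have a common predecessor, by the creation rule. In both cases they lie in the same communicating class. ∎

## References

- [BB] T. Berggren, A. Borodin, *Geometry of the doubly periodic Aztec dimer model*, arXiv:2306.07482.
- [BT] A. Borodin, F. Toninelli, *Two-dimensional anisotropic KPZ growth and limit shapes*, J. Stat. Mech. (2018); arXiv:1806.10467.
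- [CJ] S. Chhita, K. Johansson, *Domino statistics of the two-periodic Aztec diamond*, Adv. Math. 294 (2016), 37–149.
- [CKP] H. Cohn, R. Kenyon, J. Propp, *A variational principle for domino tilings*, J. Amer. Math. Soc. 14 (2001), 297–346.
- [CT1] S. Chhita, F. Toninelli, *A (2+1)-dimensional anisotropic KPZ growth model with a smooth phase*, Comm. Math. Phys. 367 (2019), 483–516; arXiv:1802.05493. We refer to the arXiv version.
- [CT2] S. Chhita, F. Toninelli, *The domino shuffling algorithm and anisotropic KPZ stochastic growth*, Ann. H. Lebesgue 4 (2021), 1005–1034.
- [DK] M. Duits, A. Kuijlaars, *The two-periodic Aztec diamond and matrix valued orthogonal polynomials*, J. Eur. Math. Soc. 23 (2021), 1075–1131.
- [EKLP] N. Elkies, G. Kuperberg, M. Larsen, J. Propp, *Alternating-sign matrices and domino tilings I, II*, J. Algebraic Combin. 1 (1992).
- [KO] R. Kenyon, A. Okounkov, *Limit shapes and the complex Burgers equation*, Acta Math. 199 (2007), 263–302.
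- [KOS] R. Kenyon, A. Okounkov, S. Sheffield, *Dimers and amoebae*, Ann. of Math. 163 (2006), 1019–1056.
- [P] J. Propp, *Generalized domino-shuffling*, Theoret. Comput. Sci. 303 (2003), 267–301.
- [S] S. Sheffield, *Random surfaces*, Astérisque 304 (2005).
- [T] F. Toninelli, *A (2+1)-dimensional growth process with explicit stationary measures*, Ann. Probab. 45 (2017), 2899–2940.
- [Z] X. Zhang, *The domino shuffling height process and its hydrodynamic limit*, arXiv:1808.07409.
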